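# Closed-form solutions of the FKPP equation in every space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogeneous balance (HB) method produces one solitary wave of the Fisher–Kolmogorov–Petrovskii–Piskunov (FKPP) equation, the wave of Ablowitz and Zeppetella. We prove that no other front can be found by this or any similar method, in any space dimension. Let $0\le u\le1$ be a solution for all $t<T$, and suppose that its analytic continuation along spatial lines has a bounded number of branches. Then $u$ is a constant, the logistic curve, or a planar Ablowitz–Zeppetella wave. No travelling-wave form, symmetry or ansatz is assumed. In particular, no V-shaped, conical, radial or merging front is meromorphic in space.

## I. Introduction

Exact solutions are rare in nonlinear science, and most of them come from direct methods. The HB method [1], Hirota's method and the various function expansions all insert a trial form into the equation and solve for its parameters. When a trial form fails, one does not learn whether a richer form would succeed.

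This question matters most for interacting waves. In soliton equations, the formula for one wave extends to formulas for several waves moving in different directions. It is natural to ask whether a dissipative equation with one explicit wave also has such formulas.

The FKPP equation [2]
$$u_t=\Delta u+u-u^2,\qquad x\in\mathbb R^n, \tag{1}$$
describes the spread of a density $0\le u\le 1$. Yang, Kou, Wang and Chen [3] applied the HB method with $n=1$ and obtained the solitary wave
$$u=-\tfrac14\operatorname{sech}^2\tfrac\vartheta2+\tfrac12\tanh\tfrac\vartheta2+\tfrac12=(1+e^{-\vartheta})^{-2},\qquad \vartheta=\frac{x\cdot e}{\sqrt6}+\frac{5t}6+\vartheta_0,\quad |e|=1. \tag{2}$$
This is the wave that Ablowitz and Zeppetella [4] found by the Painlevé test. Gasull and Giacomini [5] proved that it is the only one-dimensional travelling front whose profile satisfies an algebraic relation $P(U,U')=0$. Hereman and Göktaş [6] studied a Hirota-type ansatz, and Brazhnik and Tyson [7] studied two-dimensional waves. On the other hand, Hamel and Nadirashvili [8] constructed an infinite-dimensional family of solutions defined for all times, including curved fronts. Guo, Wang and Zhou [9] recently proved that this family is dense among all such solutions. To our knowledge, it has not been decided which of these solutions have a closed form.

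In this paper we decide the question for all solutions that are meromorphic in $x$, or algebraic over such functions. We decompose a solution into exponential waves and follow it to a region where one wave dominates. There we show that any second wave creates a branch point. The theorem is stated in Section III.

## II. The solutions of the FKPP equation

Replacing $(x,t)$ by $(\sqrt6x,6t)$, we write (1) as
$$u_t=\Delta u+6u(1-u). \tag{3}$$
All solutions take values in $[0,1]$. A solution is called *entire* if it is defined for all real $t$.

**Definition.** A solution on $\mathbb R^n\times(-\infty,T)$ is *finitely branched* if there is an $N$ with the following property. For a dense set of $(x,e,t)\in\mathbb R^n\times S^{n-1}\times(-\infty,T)$, continuation of $z\mapsto u(x+ze,t)$ along closed paths in $\mathbb C$ produces at most $N$ germs.

Fix such a solution $u^\circ$ and put $m=N!$. Shift time so that $T>0$, and extend $u^\circ$ forward to an entire solution. Let $\mathcal H$ be the closure, under locally uniform convergence, of
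$$\{u^\circ(Rx+x_0,t+t_0):\ R\in O(n),\ x_0\in\mathbb R^n,\ t_0\le0\}.$$
The set $\mathcal H$ is compact. It is invariant under $O(n)$, spatial translations and backward time translations.

### A. Analytic continuation near a planar front

For $c\ge2\sqrt6$ let $U_c$ be the increasing front, unique up to translation:
$$U_c''-cU_c'+6U_c(1-U_c)=0,\qquad U_c(-\infty)=0,\quad U_c(+\infty)=1.$$
Near it we use the coordinates $z=x_1+ct$, $y=(x_2,\dots,x_n)$ and $t$.

**Lemma 1.** Let $\gamma$ be a path from a real point along which $U_c$ continues analytically, and let $0<\theta<1$. Let $u_j$ be entire solutions, and let $\varepsilon_j\to0$. Let $L_j$ solve the equation linearized at $U_c$. Assume that $L_j$ is entire in $(y,t)$, continues in $z$ wherever $U_c$ does, and satisfies $L_j^2=O(\varepsilon_j)$ locally uniformly there. Suppose that
$$u_j-U_c-L_j=O(\varepsilon_j)\quad\text{locally uniformly on }\mathbb R^{n+1}.$$
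Then for large $j$, $u_j$ continues along a fixed chain of discs covering $\gamma$, for $(y,t)$ in a fixed complex neighbourhood of $0$. There $u_j-U_c-L_j=O(\varepsilon_j^\theta)$.

*Proof.* We first recall a classical interior estimate [10]. Put $Q_r=\{|x|<r\}\times(-r^2,0]$. Suppose that $|g|\le1$ and
$$g_t-\Delta g=G:=f_0+f_1g+f_2g^2\quad\text{in }Q_1,$$
where the $f_i$ are holomorphic in $x$ and bounded by $1$ in the complex ball $|x|<2$. Then $g(\cdot,0)$ extends to a complex ball $|x|<c_0$ with a bound $C_0$, and both constants depend only on $n$.

To see this, set
$$[g]_l=\max_{|\alpha|=l}\sup_{0<d<1}d^l\|\partial_x^\alpha g\|_{L^\infty(Q_{1-d})}/l!.$$
The gradient estimate for the heat equation on cylinders of radius $d/(l+2)$ gives $[g]_{l+1}\le C([g]_l+[G]_l)$. By the Leibniz and Cauchy formulas, $\sum[g]_l\zeta^l$ is majorized by the convergent series $\Phi$ that solves
$$\Phi=1+C\zeta\Big(\Phi+\frac{1+\Phi+\Phi^2}{1-\sqrt n\,\zeta}\Big).$$

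Now put $g_j=\varepsilon_j^{-\theta}e^{-cz/2}(u_j-U_c-L_j)$. Then
$$\partial_tg_j-\Delta g_j=\big(6-\tfrac{c^2}4-12U_c+o(1)\big)g_j+o(1)\,g_j^2+o(1), \tag{4}$$
where each $o(1)$ is holomorphic and tends to $0$ locally uniformly.

All entire solutions are holomorphic and uniformly bounded in a fixed tube around $\mathbb R^{n+1}$. This follows from Duhamel iteration in a complex time sector and the estimate above. By the two-constants theorem, $g_j\to0$ locally uniformly in a thinner tube, whose width depends only on $\theta$, $c$ and $n$.

We enlarge the region of convergence by the following rule, in which $x=(z,y)$. Let $\varrho\in\mathbb C\setminus\{0\}$ be small in terms of the local bound and radius of holomorphy of $U_c$.

> If $g_j\to0$ near the set $\{(x_0+\varrho\xi,\,t_0+\varrho^2\tau):(\xi,\tau)\in\overline{Q_1}\}$, then $g_j\to0$ for $|x-x_0|<c_0|\varrho|$ and $t$ near $t_0$.

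This follows from the interior estimate in the variables $(\xi,\tau)$ and Vitali's theorem. The extension is holomorphic in $t$ because its Taylor coefficients at $x_0$ are.

First take $\varrho$ real and $z$ real. Each application moves $\operatorname{Im}y$ by a fixed amount. Hence $g_j\to0$ for all $y\in\mathbb C^{n-1}$, with $z$ and $t$ in thin strips.

Next suppose that $g_j\to0$ for $|z-z_0|<r_1$, all $y$, and $|t|<\tau_1$. Suppose also that $U_c$ is holomorphic near $|z-z_0|\le r_2$. Given a disc of convergence of radius $r\in[r_1,r_2)$, apply the rule at the points with $|z-z_0|=r-|\varrho|^2/r_1$, taking $\varrho$ tangent to this circle. The required segment lies in the disc. The radius grows by at least $c_0|\varrho|/2$, while the time disc shrinks by $|\varrho|^2$. We reach $r_2$ in $O(1/|\varrho|)$ steps, with a total loss $O(|\varrho|)$ in time. A finite chain of discs completes the proof. ∎

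**Lemma 2.** Let $\gamma$ be a loop at a real point such that $U_c$ continues along $\gamma^m$. If $u\in\mathcal H$ is close enough to $U_c$, then $u|_{y=t=0}$ continues along $\gamma^m$ and returns to its initial germ.

*Proof.* Lemma 1 with $L_j=0$ applies to any sequence tending to $U_c$. Hence there is an open neighbourhood of $U_c$ whose members continue along $\gamma^m$ with $|u-U_c|\le1$.

A member of $\mathcal H$ in this neighbourhood is a limit of translates of $u^\circ$ whose restrictions to $y=t=0$ have at most $N$ branches. For such a translate, two of the germs obtained after $0,1,\dots,N$ turns coincide. So it returns after $m=N!$ turns. Vitali's theorem carries this property to the limit. ∎

### B. The speed of a planar front

**Lemma 3.** If $U_c\in\mathcal H$, then $c=5$.

*Proof.* Let $\nu>0$ solve $\nu^2+c\nu=6$. By the analytic stable manifold theorem, after a translation we have $U_c=1+G(-e^{-\nu z})$ for large $\operatorname{Re}z$. Here $G(\zeta)=\zeta+\cdots$ is a real convergent series.

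On the line $z=-\tau+i\pi/\nu$, the function $Y=U_c-1$ is real and satisfies $Y''+cY'=6Y+6Y^2$. It has $Y,Y'>0$ for very negative $\tau$. These signs persist, and $Y\to\infty$. The identity
$$\tfrac12Y'^2=3Y^2+2Y^3-c\int_0^Y Y'\,dY$$
gives first $Y'=O(Y^{3/2})$ and then $Y'\sim2Y^{3/2}$. Thus $U_c$ blows up at a finite point $z_0$. With $\zeta=z-z_0\downarrow0$, we have $U_c\sim\zeta^{-2}$ and $U_c'\sim-2\zeta^{-3}$.

As $\varrho\downarrow0$, the equation and Cauchy data of $\varrho^2U_c(z_0+\varrho\zeta)$ at $\zeta=1$ tend to those of the solution $\zeta^{-2}$ of $Y''=6Y^2$. So $U_c$ continues $m$ times around every small circle about $z_0$, with $\zeta^2U_c\to1$. By Lemma 2 it returns to itself. Hence $U_c=\sum_{l\in\mathbb N/m}d_l\zeta^{l-2}$ with $d_0=1$, and for $l>0$
$$(l+1)(l-6)d_l=c(l-3)d_{l-1}-6d_{l-2}+6\sum_{0<i<l}d_id_{l-i}. \tag{5}$$
The least non-integer $l$ with $d_l\ne0$ would violate (5), so only integers occur. With $d=c/5$ we find
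$$d_1=d,\quad d_2=\tfrac12-\tfrac{d^2}{12},\quad d_3=\tfrac{d^3}{12},\quad d_4=\tfrac3{20}-\tfrac{7d^4}{48},\quad d_5=-\tfrac{11d}{20}+\tfrac{79d^5}{144}.$$
For $l=6$, (5) reads $15d^2(d^4-1)=0$, which is the condition of [4]. Hence $c=5$. ∎

### C. Decomposition into exponential waves

Put $h_k(x,t)=e^{k\cdot x+(6+|k|^2)t}$. Every nonnegative entire solution of $h_t=\Delta h+6h$ equals $\int h_k\,d\mu(k)$ for a unique finite measure $\mu$ [11].

Let $X_i(\tau)$ be the particles of a binary branching Brownian motion with generator $\Delta$ and branching rate $6$. The martingales $W_k(\tau)=\sum_ih_k(X_i(\tau),-\tau)$ have mean $1$. By Biggins' theorem [12], they converge in $L^{5/4}$, uniformly for $k$ in a complex neighbourhood of the ball $\mathbb B=\{k\in\mathbb R^n:|k|\le2\}$. The limit $W_k$ is a holomorphic $L^{5/4}$-valued function of $k$. The condition of that theorem is $6+\frac{25}{16}|k|^2<\frac54(6+|k|^2)$, and it holds on $\mathbb B$.

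For a finite measure $\mu$ on $\mathbb B$ define
$$Z_\mu=\int h_kW_k\,d\mu(k),\qquad u_\mu=1-\mathbb E\,e^{-Z_\mu}. \tag{6}$$
By the branching property and McKean's formula [13], $u_\mu$ solves (3). It depends continuously on $\mu$ in the weak topology. Translating it by $(x_0,t_0)$ multiplies $\mu$ by $h_k(x_0,t_0)$.

The next lemma is a probabilistic form of the structure found in [8, 9], and we do not claim it as new. We prove the form that we need by the martingale method of [13, 14].

**Lemma 4.** Let $0<u<1$ be an entire solution. Then
$$1-u=\mathbb Ee^{-Z},\qquad Z=\int h_k\,M(dk),$$
where $M$ is a random finite measure. Its support is almost surely a fixed nonempty compact set $S\subset\{|k|\le\sqrt6\}$. If $S\subset\mathbb B$, then $u=u_\mu$ for a measure $\mu$ with support $S$.

*Proof.* We start with a Hamilton-type gradient bound, as in [9]. Put $\tau=t-t_0$ and
$$G=\tau|\nabla u|^2/u+u\log u-6\tau u.$$
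Direct calculation gives $G_t-\Delta G\le6(1-u)G$. The function $G$ is bounded on finite time intervals, because $|\nabla u|^2\le2\|D^2u\|_\infty u$. Since $G\le0$ at $t_0$, it stays nonpositive. Letting $t_0\to-\infty$ gives $|\nabla\log u|\le\sqrt6$. Moreover, for $\tau>0$,
$$e^{\tau\Delta}u(t-\tau)\le u(t)\le e^{6\tau}e^{\tau\Delta}u(t-\tau).$$
Therefore $\log u$ is uniformly continuous in $(x,t)$.

Write $u_i=u(x+X_i(\tau),t-\tau)$. The product $\Pi_\tau(x,t)=\prod_i(1-u_i)$ is a bounded martingale with mean $1-u(x,t)$. Its jumps give
$$6\,\mathbb E\int_0^\infty\Pi_\tau^2\sum_iu_i^2\,d\tau\le1.$$
So along some sequence $\tau_j\to\infty$, we have $\sum u_i^2\to0$ almost surely on $\{\Pi_\infty(x,t)>0\}$. On this event $\sum u_i\to-\log\Pi_\infty(x,t)$.

By the uniform continuity of $\log u$, on the same event $\sum u_i^2\to0$ and $\sum u_i$ stays bounded at every other point. Hence $P_0=\mathbb P(\Pi_\infty(x,t)>0)$ does not depend on $(x,t)$. If $\mathcal N$ is the number of particles at time $1$, the branching property gives $P_0=\mathbb EP_0^{\mathcal N}$. Thus $P_0\in\{0,1\}$, and $P_0=1$ because $u<1$.

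The sums $Y_j=\sum u_i$ at time $\tau_j$ are locally equicontinuous and satisfy $(\partial_t-\Delta-6)Y_j=-6\sum u_i^2$. They therefore converge to a nonnegative solution $Z=-\log\Pi_\infty$ of the linear equation, with $|\nabla Z|\le\sqrt6Z$. This gives $M$ and the bound on its support.

The branching property gives
$$M=\sum_ih_k(X_i(1),-1)M^{(i)},$$
with independent copies $M^{(i)}$. So for every open ball $O$, the probability that $M(O)=0$ also solves $P=\mathbb EP^{\mathcal N}$. It is therefore $0$ or $1$, and the support is deterministic.

Now let $S\subset\mathbb B$. Then $|\nabla Z|\le2Z$ and $Z_t\ge\max(6Z,5|\nabla Z|)$. It follows that $|\nabla u|\le2u$, that $u_t\ge5|\nabla u|$, and that $u(0,-\infty)=0$. So for some $\tau_0$ we have $u(x,-\tau)\le1/60$ whenever $|x|\le5(\tau-\tau_0)$.

Let $B_\tau$ be Brownian motion with generator $\Delta$, and put $J(\tau)=e^{6\tau}\mathbb E\,u^{5/4}(B_\tau,-\tau)$. Then
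$$J'\le e^{6\tau}\,\mathbb E\big[u^{5/4}(-\tfrac14+\tfrac{15}2u)\big]\le-\tfrac18J+\tfrac{15}2e^{6\tau}\,\mathbb P\big(|B_\tau|>5(\tau-\tau_0)\big).$$
The last term is $e^{-\tau/4+o(\tau)}$, so $J$ is integrable. The derivative of $e^{6\tau}\mathbb Eu(B_\tau,-\tau)$ lies between $0$ and $6J$. Hence
$$h(x,t)=\lim_{\tau\to\infty}e^{6\tau}\,\mathbb Eu(x+B_\tau,t-\tau)$$
is a finite solution of the linear equation, with $h\ge u$ and $|\nabla h|\le2h$.

Write $h=\int h_k\,d\mu$. Since $\mathbb E\sum_i(h-u)(x+X_i(\tau),t-\tau)\to0$, we obtain $Z=Z_\mu$. Finally $\mu=\mathbb EM$, so $\mu$ has support $S$. ∎

Call $k'\in S$ *exposed* if, for some vector $V$, the function $I(k)=6+|k|^2-V\cdot k$ is nonnegative on $S$ and vanishes there only at $k'$. A point $k'\ne0$ of maximal norm is exposed: take $V=(1+6/|k'|^2)k'$.

**Lemma 5.** If $u\in\mathcal H$ and $0<u<1$, every exposed point of $S$ has norm $2$.

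*Proof.* Since $Z_t\ge6Z>0$, we can choose $t_j$ so that $u=\frac12$ at $\mathbf p_j=(jV,-t_j)$. If $t_j/j$ stayed away from $1$ along a subsequence, $Z(\mathbf p_j)$ would tend almost surely to $0$ or to $\infty$ along a further subsequence. Hence $t_j=j+o(j)$, and
$$h_k(\mathbf p_j)=e^{-jI(k)+o(j)}\quad\text{uniformly on }S. \tag{7}$$
It follows that, almost surely, $Z(\mathbf p_j+\cdot)=Z(\mathbf p_j)h_{k'}+o(1+Z(\mathbf p_j))$.

So any limit of $u(\mathbf p_j+\cdot)$ is a nondecreasing function of $h_{k'}$ that equals $\frac12$ at the origin. It is a planar front of speed $|k'|+6/|k'|$, and it belongs to $\mathcal H$. By Lemma 3 this speed is $5$. Since $|k'|\le\sqrt6$, we get $|k'|=2$. ∎

### D. Linear perturbations of the solitary wave

From now on $c=5$, $k_0=(2,0,\dots,0)$, and
$$s=\frac1{1+e^{-z}},\qquad w=1-s,\qquad U=s^2=u_{\delta_{k_0}}.$$
For $k=(a,\kappa)\in\mathbb B$ we have $h_k=e^{az+\kappa\cdot y+\omega t}$, where
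$$\omega=\sigma+|\kappa|^2,\qquad\sigma=(a-2)(a-3)\in[0,20].$$
Separation of variables in the linearized equation leads to
$$\mathcal D_\sigma\psi:=\psi''-5\psi'+(6-\sigma-12U)\psi=0.$$

Put $p=\sqrt{\sigma+1/4}$, $q=\sqrt{\sigma+49/4}$, $a=\frac52-p$, $b=q-\frac52$ and $\alpha=q-p-3$. The solution that decays as $z\to+\infty$ is
$$\psi_\sigma=s^aw^b\,{}_2F_1(\alpha,\alpha+7;1+2q;w). \tag{8}$$
It is analytic in $\sigma$ near $[0,20]$, and it is positive for real $z$ and $\sigma\in[0,20]$ by Euler's integral. Every independent solution grows like $e^{(q+5/2)z}$.

Differentiating $u_{\delta_{k_0}+\varepsilon\delta_k}$ at $\varepsilon=0$ gives a solution of the linearized equation,
$$\varphi_k=h_k\,\mathbb E\big[W_ke^{-Z_0}\big],\qquad Z_0=Z_{\delta_{k_0}}=W_{k_0}e^{2z}.$$
It satisfies $\varphi_k\le h_k$, and $\varphi_k\sim h_k$ as $z\to-\infty$. Therefore
$$\varphi_k=\psi_\sigma(z)\,e^{\kappa\cdot y+\omega t}\big/{}_2F_1(\alpha,\alpha+7;1+2q;1). \tag{9}$$

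The wave $U$ has poles at $\pm i\pi$. Fix a small $r>0$. Continue a function $f$ from $r$ vertically to $r\pm i\pi$, and then $m$ times counterclockwise around $\pm i\pi$. Let $\mathcal M_\pm f(\zeta)$ be the change in its value at $\zeta\pm i\pi$ caused by these turns, for $\zeta$ near $r$. By Lemma 2, $\mathcal M_\pm u=0$ at $y=t=0$ for every $u\in\mathcal H$ close to $U$.

Consider the expansion of (8) at $w=\infty$ [15, 15.3.14]. It consists of integer powers of $w$ and one logarithmic series, which starts at $w^{-4}$. The leading coefficient of that series is a nonzero multiple of $\Gamma(1+2q)/[\Gamma(\alpha)\Gamma(q+p-3)]$. Hence
$$\mathcal M_+\psi_\sigma=\chi_\sigma/\Gamma(\alpha), \tag{10}$$
where $\chi_\sigma$ is analytic in $\sigma$. If $r$ is small enough, $\chi_\sigma(r)\ne0$ for all $\sigma$ near $[0,20]$.

We have $d\alpha/d\sigma<0$, and $\alpha=0,-1,-2$ at $\sigma=0,\frac{15}4,30$. So on $[0,20]$ the factor $1/\Gamma(\alpha)$ has exactly two zeros, both simple:
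$$\sigma=0\ \ (a=2),\qquad \sigma=\tfrac{15}4\ \ (a=\tfrac12).$$
The corresponding solutions are $\psi_0=s^2w$ and
$$\psi_*:=3\psi_{15/4}=s^{1/2}w^{3/2}(3-2w).$$

Finally, $\psi_\sigma(z+2\pi i)=e^{-2\pi ib}\psi_\sigma(z)$ for $\operatorname{Re}z>0$. Therefore
$$\mathcal M_+\psi_\sigma=e^{-2\pi ib}\,\mathcal M_-\psi_\sigma. \tag{11}$$

### E. A continuum of waves

**Lemma 6.** If $u_\mu\in\mathcal H$, every point of norm $2$ in $\operatorname{supp}\mu$ is isolated in $\operatorname{supp}\mu$.

*Proof.* Suppose, after a rotation, that $k_0$ is a non-isolated point of the support. Take $V=(5,0,\dots,0)$ and $\mu_j=h_k(jV,-t_j)\mu$, with $t_j$ chosen so that $\mu_j$ has mass $1$. As before, (7) holds. So $\mu_j\to\delta_{k_0}$, and the mass outside any neighbourhood of $k_0$ is exponentially small in $j$.

Rotate $\mu_j$ slightly so that its mean is $(2-\delta_j,0,\dots,0)$. Since $|k-k_0|^2\le4(2-a)$ on $\mathbb B$,
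$$\tfrac12\iint|k-k'|^2\,d\mu_j\,d\mu_j\le\int|k-k_0|^2\,d\mu_j\le4\delta_j. \tag{12}$$
Every neighbourhood of $k_0$ contains two disjoint closed balls of positive $\mu$-measure. So (7) and (12) give $\delta_j\ge e^{-o(j)}$. The probability measures $\nu_j=(2-a)\mu_j/\delta_j$ therefore converge to $\delta_{k_0}$.

Put $L_j=\int\varphi_k\,d\mu_j-\varphi_{k_0}$. Taylor's formula in $k$ and (12) give, locally uniformly,
$$\|Z_{\mu_j}-Z_0\|_{5/4}=O(\delta_j),\qquad L_j=O(\delta_j).$$
The second bound also holds on the complex continuation. For $Z,Z_0\ge0$ we have
$$|e^{-Z_0}-e^{-Z}-e^{-Z_0}(Z-Z_0)|\le2|Z-Z_0|^{5/4}.$$
Thus $u_{\mu_j}-U-L_j=O(\delta_j^{5/4})$ at real points. Lemmas 1 and 2 now give $\mathcal M_+L_j=O(\delta_j^{9/8})$ at $y=t=0$.

By (9) and (10), the value of $\mathcal M_+\varphi_k$ at $\zeta=r$, $y=t=0$ is an analytic function $\Lambda(a)$ with a simple zero at $a=2$. Hence
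$$\mathcal M_+L_j=\delta_j\int\frac{\Lambda(a)}{2-a}\,d\nu_j=\big(-\Lambda'(2)+o(1)\big)\delta_j.$$
This is a contradiction. ∎

### F. Interaction with a second wave

**Lemma 7.** Let $\rho\ne0$ be a measure on $\mathbb B$ with $k_0\notin\operatorname{supp}\rho$. Then $u_{\delta_{k_0}+\rho}\notin\mathcal H$.

*Proof.* Suppose the contrary.

*Step 1: reduction to two variables.* On $\operatorname{supp}\rho$, $\omega$ is bounded below by a positive number. Let $\beta$ be a value of $\kappa/\omega$ of maximal norm on this set.

If $\beta\ne0$, translate by $z=0$, $y=j\beta$, $t=-t_j$. This fixes the atom at $k_0$ and multiplies $\rho$ by $e^{j\kappa\cdot\beta-\omega t_j}$. Choose $t_j$ so that this product has mass $1$. Then $t_j/j\to|\beta|^2$, and every weak limit of the product is supported on $\kappa=\omega\beta$.

We may therefore assume that $\kappa=\omega\beta$ on $\operatorname{supp}\rho$. Then $u=u_{\delta_{k_0}+\rho}$ depends only on $z$ and $\eta=t+\beta\cdot y$. On the support, $\omega$ determines $k$, and
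$$\sigma=\sigma(\omega):=\omega-|\beta|^2\omega^2.$$
Let $k_1=(a_1,\kappa_1)$ be the point of $\operatorname{supp}\rho$ at which $\omega$ takes its least value $\omega_1>0$.

By (6), the difference $v=u-U\ge0$ can be written as
$$v=L-D,\qquad L=\int\varphi_k\,d\rho,\qquad D=\mathbb E\big[e^{-Z_0}(e^{-Z_\rho}-1+Z_\rho)\big]. \tag{13}$$
We have $0\le D\le C(\int h_k\,d\rho)^{5/4}$. In particular, for $z\ge0$ and $\eta\le0$,
$$0\le v\le L\le Ce^{\omega_1\eta},\qquad D\le Ce^{5z/2}e^{5\omega_1\eta/4}.$$
Apply Lemmas 1 and 2 to the translates of $u$ in $\eta$. They give an $\eta_0<0$ such that, for $\eta\le\eta_0$, along the two loops of Section II D,
$$v=L+O(e^{9\omega_1\eta/8}),\qquad\mathcal M_\pm v=0. \tag{14}$$

*Step 2: Laplace transform.* Write $\hat v(\lambda,z)=\int_{-\infty}^{\eta_0}e^{-\lambda\eta}v\,d\eta$, and similarly for other functions. Equation (3) becomes
$$v_{zz}-5v_z+(6-12U)v-v_\eta+|\beta|^2v_{\eta\eta}=6v^2.$$
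So for $\operatorname{Re}\lambda<\omega_1$,
$$\mathcal D_{\sigma(\lambda)}\hat v=F:=6\,\widehat{v^2}+e^{-\lambda\eta_0}\big[(1-|\beta|^2\lambda)v-|\beta|^2v_\eta\big]_{\eta=\eta_0}.$$
The function $F$ is holomorphic in the larger half-plane $\operatorname{Re}\lambda<2\omega_1$, both for real $z$ and along the loops.

Let $\psi=\psi_{\sigma(\lambda)}$. Since $\hat v$ is bounded for $z\ge0$, Green's identity gives
$$\psi(0)\hat v_z(\lambda,0)-\psi'(0)\hat v(\lambda,0)=-\int_0^\infty e^{-5z}\psi F\,dz. \tag{15}$$
Let $f(\lambda,z)$ be the solution of $\mathcal D_{\sigma(\lambda)}f=F$ that satisfies (15) and $f(\lambda,0)=0$. It is holomorphic in $\lambda$ wherever $F$ and $\psi$ are and $\psi(0)\ne0$. Then
$$\hat v=f+A(\lambda)\psi,\qquad A(\lambda)=\hat v(\lambda,0)/\psi(0).$$
By (14) and (11),
$$A(\lambda)\,\mathcal M_+\psi=-\mathcal M_+f,\qquad\mathcal M_+f=e^{-2\pi ib}\,\mathcal M_-f. \tag{16}$$

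*Step 3: first order.* By (10) and (16), $A$ is meromorphic near $\omega_1$. It can have a pole there only if $\sigma(\omega_1)=\frac{15}4$, because $\sigma(\omega_1)>0$.

By (13), $\hat v(\lambda,0)$ differs from
$$\int\frac{\varphi_k|_{z=\eta=0}}{\omega-\lambda}\,d\rho$$
by a function holomorphic near $\omega_1$. This is the Stieltjes transform of a positive measure whose support contains $\omega_1$. Since it is meromorphic near $\omega_1$, the point $k_1$ is an isolated atom and $A$ does have a pole. Thus
$$a_1=\tfrac12,\qquad L=Ke^{\omega_1\eta}\psi_*+O(e^{(\omega_1+\varepsilon)\eta}) \tag{17}$$
for some $K,\varepsilon>0$. The error is uniform for $z\ge0$ and along the loops.

*Step 4: second order.* We have $\omega_1=\frac{15}4+|\kappa_1|^2$ and $|\kappa_1|^2\le\frac{15}4$. Therefore
$$\sigma_2:=\sigma(2\omega_1)=\tfrac{15}2-2|\kappa_1|^2\in[0,\tfrac{15}2].$$
By concavity, $0\le\sigma(\lambda)\le\frac{15}2$ on $[\omega_1,2\omega_1]$.

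By (13), (14) and (17), the function $F-6K^2\psi_*^2/(2\omega_1-\lambda)$ is holomorphic near this interval. It is $O(e^{5z/2})$ for $z\ge0$, so the integral in (15) converges. Hence $f$ has at most a simple pole at $2\omega_1$.

To find the residue, note that $\psi_*^2=9w^3-21w^4+16w^5-4w^6$ and
$$\mathcal D_\sigma w^l=(l^2+5l-6-\sigma)w^l-(2l^2+6l-24)w^{l+1}+(l+4)(l-3)w^{l+2}. \tag{18}$$
So $\mathcal D_{\sigma_2}f_*=\psi_*^2$ has a unique convergent solution $f_*=\sum_{l\ge3}c_lw^l$. It is bounded for $z\ge0$, so it satisfies the corresponding relation (15). Therefore
$$\lim_{\lambda\to2\omega_1}(2\omega_1-\lambda)f=6K^2f_*+\text{const}\cdot\psi_{\sigma_2}. \tag{19}$$

Suppose that $\sigma_2>0$. Then $1<b<2$ at $\sigma_2$. Continue the second identity of (16) to $2\omega_1$, and use (19) and (11). This gives $\mathcal M_+f_*=e^{-2\pi ib}\mathcal M_-f_*$. But $f_*$ is $2\pi i$-periodic in $\operatorname{Re}z>0$, so $\mathcal M_+f_*=\mathcal M_-f_*$. Hence $\mathcal M_+f_*=0$.

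The exponents of $\mathcal D_{\sigma_2}$ at $i\pi$ are $-3$ and $4$. So near $i\pi$ the function $f_*$ is a polynomial in $\log(z-i\pi)$ with meromorphic coefficients. Since it returns after $m$ turns, it is single-valued there.

In the variable $w$, the equation is Fuchsian with singular points $0,1,\infty$. The solution $f_*$ is holomorphic at $0$ and has no monodromy at $\infty$, so it is rational. A pole of order $d\ge1$ at $w=1$ would require $\sigma_2=(d+2)(d+3)\ge12$. Thus $f_*$ is a polynomial, and by (18) it equals $c_3w^3+c_4w^4$. Comparing coefficients gives
$$c_4=-\tfrac12,\qquad c_3=\frac{12+\sigma_2}{24},\qquad(18-\sigma_2)c_3=9.$$
These equations hold exactly when $\sigma_2(6-\sigma_2)=0$. Two cases remain.

In both cases $\beta\ne0$. The support of $\delta_{k_0}+\rho$ then lies in the plane of $k_0$ and $\beta$, on the circle
$$6+|k|^2=V\cdot k,\qquad V=(5,1/|\beta|).$$
The part of this circle in $\mathbb B$ is an arc that starts at $k_0$. Along it $\omega$ increases, because $a<\frac52$. The polar angle also increases, because $k/(6+|k|^2)$ moves along a straight segment.

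*Step 5: the case $\sigma_2=6$.* Here $k_1=(\frac12,\frac{\sqrt3}2)$ and $V=(5,3\sqrt3)$. Let $R$ be the reflection of the plane in the line $\mathbb RV$. It preserves the arc and exchanges its ends.

Let $k''$ be the last point of the support along the arc. It is exposed, by the vector $V+V'$ with $V'\cdot k''=0$ and $V'\cdot k_0<0$. By Lemma 5, $k''=Rk_0$, and by Lemma 6 it is isolated.

Apply Steps 2 and 3 to the reflected solution, translated so that its atom at $k_0$ has mass $1$. They show that the reflected support contains a point with $a=\frac12$. The only such point of the arc is $k_1$. So the original support contains
$$Rk_1=\big(\tfrac{11}{13},\tfrac{4\sqrt3}{13}\big).$$
Since $0<\frac{4\sqrt3}{13}<\frac{\sqrt3}2$, this contradicts the minimality of $\omega_1$.

*Step 6: the case $\sigma_2=0$.* Here $|k_1|=2$. So $k_1$ is the far end of the arc, $\rho$ is a single atom, and $L=Ke^{\omega_1\eta}\psi_*$. Also $\omega_1=\frac{15}2$ and $\sigma(\lambda)=\lambda-\lambda^2/15$.

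For $\omega_1<\lambda<2\omega_1$ we have $0<\sigma(\lambda)<\frac{15}4$, so $A$ is holomorphic there by (16). Fix a real $z$. The transform $\hat D=\hat L-\hat v$ converges for $\lambda<\frac54\omega_1$ and continues analytically along the real axis up to $2\omega_1$.

By Landau's theorem [16], the abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. Since $D\ge0$, the integral for $\hat D$ converges for all $\lambda<2\omega_1$. In particular $\hat D\ge0$ there.

Now $f_*=\frac12sw^3$ and $\psi_0=s^2w$ are both single-valued. By (19), $\mathcal M_+f$ has no pole at $2\omega_1$. Since $\sigma'(2\omega_1)=-1$, equations (10) and (16) show that $A$ has at most a simple pole there. Hence, for some constant $C'$ and all real $z$,
$$0\le\lim_{\lambda\uparrow2\omega_1}(2\omega_1-\lambda)\hat D=-3K^2sw^3+C's^2w.$$
The right side is negative for small $s$. This contradiction proves the lemma. ∎

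## III. Results and Discussion

We return to the variables of (1).

**Theorem.** Let $n\ge1$, and let $0\le u\le1$ solve (1) on $\mathbb R^n\times(-\infty,T)$. Then $u$ is finitely branched if and only if it is one of the following:

(i) a constant, $u=0$ or $u=1$;

(ii) the logistic curve, $u=(1+e^{-(t-t_0)})^{-1}$;

(iii) the planar solitary wave (2).

*Proof.* These solutions are meromorphic, so they are finitely branched.

Conversely, let $u$ be finitely branched and not as in (i). Then $0<u<1$ by the strong maximum principle. Rescale to (3), take $u^\circ=u$, and let $S$ be the set of Lemma 4.

If $S=\{0\}$, then $u$ does not depend on $x$, and we get (ii). Otherwise a point of maximal norm in $S$ is exposed, and by Lemma 5 it has norm $2$. Hence $S\subset\mathbb B$ and $u=u_\mu$. By Lemma 6 this point is an isolated atom. After an orthogonal transformation and a spatial translation, $\mu=\delta_{k_0}+\rho$ with $k_0\notin\operatorname{supp}\rho$. Lemma 7 gives $\rho=0$, which is (iii). ∎

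Suppose that $u(\cdot,t)$ is meromorphic on $\mathbb C^n$ for each $t<T$. Then the definition holds with $N=1$. It also holds if $u(\cdot,t)$ satisfies a nontrivial polynomial equation of degree at most $N$ with entire coefficients. This gives the following consequence for the HB method.

**Corollary.** Let $\phi(x,t)$ be any entire function, and let $f$ have a meromorphic derivative, for example $f=-6\ln\phi$. Suppose that a finite sum
$$u=\sum_{|\alpha|\ge1}a_\alpha\,\partial_{x,t}^\alpha f(\phi)+b$$
solves (1) with $0\le u\le1$ for $t<T$. Then $u$ is one of (i)–(iii). The same holds for every quotient of exponential sums or theta functions, and for every algebraic function of such quotients.

The trial function $\phi=1+e^{kx+ct}$ of [3] therefore loses no front. Every other solution of Hamel and Nadirashvili has lines with arbitrarily many branches, at arbitrarily early times. This includes all their nonplanar and radial solutions.

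One configuration comes close to being exact. Step 6 concerns two waves (2) whose normals meet at the angle $\arccos\frac14$. For this V-shaped front, the first correction $\psi_*$ is meromorphic. The equation for the second correction also has a meromorphic solution, $\frac12sw^3$. A Painlevé test to second order would thus suggest an exact two-wave solution. It is excluded by the sign of $D$ in (13).

The restriction $0\le u\le1$ cannot be dropped. The sign-changing function $1-\frac32\operatorname{sech}^2(x_1/2)$ is a meromorphic solution. For $n\ge3$, replacing $\vartheta_0$ in (2) by any entire function of $x_2+ix_3$, with $e=(1,0,\dots,0)$, gives complex nonplanar solutions. The theorem does not classify such solutions. It also does not cover solutions that exist only after some initial time, or formulas with infinitely many branches.

## IV. Summary

Among densities defined for all past times, in any dimension, the solitary wave given by the HB method is the only spatially nonconstant finitely branched solution of the FKPP equation. The proof replaces the choice of a trial function by a decomposition into exponential waves and a computation of monodromy near one dominant wave. Whether the same conclusion holds for solutions of the initial value problem in higher dimensions is left for future work.
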